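\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}{\mathbf P}
\newcommand{\e}{\mathbf E}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Functional Ray--Knight theorems for random walks]{Functional Ray--Knight theorems for killed and reflected random walks, and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the field of local times of an integer-valued random walk which is killed or
reflected at the boundary of the positive half-line. For every centred walk attracted to a
stable law of index $\alpha\in(1,2]$ we prove that the normalised field converges in the
uniform topology, up to and including the boundary. The limit is given by the local times of
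the reflected stable process, and we compute its Laplace transform. This answers the
question of tightness raised by Denisov and Wachtel. We also prove a converse: for no other
irreducible walk, and under no normalisation, do the local times of the reflected walk have a
non-degenerate scaling limit which is continuous in probability. Thus a functional second
Ray--Knight theorem holds if and only if the walk is asymptotically stable with index
greater than one.
\end{abstract}

\keywords{Random walk, local time, second Ray--Knight theorem, tightness, domain of attraction}
\subjclass{Primary 60G50; Secondary 60F17, 60J55, 60G52}
\maketitle

\section{Introduction}
Consider a random walk $S_n=S_0+X_1+\dots+X_n$ whose steps are independent and distributed as
an integer-valued variable $X$. We write $\pr_x$ for its law when $S_0=x$, and $\pr=\pr_0$. Put
$$
\tau^-:=\min\{n\geq1:S_n\leq0\},\qquad \tau^+:=\min\{n\geq1:S_n>0\}.
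$$
Our standing assumptions are that the walk is irreducible on $\mathbb Z$ and that
$\tau^-<\infty$ almost surely. Let $\chi_j^+$ and $\chi_j^-$ be independent copies of the
ladder heights $\chi^+=S_{\tau^+}$ (possibly defective) and $\chi^-=-S_{\tau^-}$, and set
$$
h^\pm(x):=\sum_{j=0}^\infty\pr(\chi_1^\pm+\dots+\chi_j^\pm=x),\qquad
H^\pm(x):=\sum_{0\le y\le x}h^\pm(y).
$$
Then $h^+(0)=1$ and $0<h^+(x)\le1$ for all $x\ge0$. For the positivity, take possible steps with
sum $1$ and arrange them in increasing order; this shows that $\pr(\chi^+=1)>0$.

Let $\mathcal A:=\{1<\alpha<2,\ |\beta|\le1\}\cup\{\alpha=2,\ \beta=0\}$. For
$(\alpha,\beta)\in\mathcal A$ let $Y$ be the stable L\'evy process with
\begin{equation}\label{std}
\e e^{itY_1}=\exp\left\{-|t|^\alpha\left(1-i\beta\sgn(t)\tan\frac{\pi\alpha}2\right)\right\}.
\end{equation}
The notation $X\in\mathcal D(\alpha,\beta)$ means that $\e X=0$ and that $S_n/c(n)$ converges in
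law to $Y_1$ for some function $c$. We take $c$ continuous, strictly increasing and regularly
varying with index $1/\alpha$, with $c(0)=0$. In this case we put
$$
b(N):=\frac{c^{-1}(N)}N,\qquad m(N):=\frac{b(N)}{h^+(N)},
$$
$$
\gamma_+:=\alpha\pr(Y_1>0),\qquad\gamma_-:=\alpha-\gamma_+,\qquad
\kappa:=\cos\frac{\pi(\gamma_+-\gamma_-)}2 .
$$
Both $\gamma_+$ and $\gamma_-$ lie in $[\alpha-1,1]$. The limits below are described by the kernel
$$
a(u,v):=\frac{\kappa}{\Gamma(\gamma_+)\Gamma(\gamma_-)}
\int_0^{u\wedge v}(u-z)^{\gamma_--1}(v-z)^{\gamma_+-1}dz
$$
and the constant $c_{\alpha,\beta}:=1/a(1,1)=(\alpha-1)\Gamma(\gamma_+)\Gamma(\gamma_-)/\kappa$.
For distinct $u_1,\dots,u_k>0$ and for $\lambda_1,\dots,\lambda_k\ge0$ let
$A=(a(u_i,u_j))_{i,j\le k}$, $\Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_k)$ and
$$
\Psi(u,\lambda):=\sum_{i,j=1}^k u_i^{\gamma_+-1}\lambda_i\left[(\mathrm{Id}+A\Lambda)^{-1}\right]_{ij}.
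$$
We shall see that the inverse matrix always exists.

The phrase ``$\Rightarrow$ uniformly on a set'' refers to weak convergence with respect to the
supremum norm on that set. Our discrete fields take countably many values and their limits are
continuous and vanish at infinity, so all the laws involved live on a separable space.

We begin with the killed walk. Let $L(n,x):=\sum_{j=0}^nI(S_j=x)$, and put $w(0):=1$ and
$w(x):=H^-(x-1)$ for $x\ge1$.

\begin{theorem}\label{T1}
Let $X\in\mathcal D(\alpha,\beta)$. There is a process $\{\mathrm K(u),u\ge0\}$ with continuous,
compactly supported paths and $\mathrm K(0)=0$ such that, for every sequence of non-negative integers
$x=x_N=o(N)$,
\begin{equation}\label{T1.1}
\pr_x(L(\tau^-,N)>0)\sim c_{\alpha,\beta}\frac{w(x)}{m(N)}
\end{equation}
and, under $\pr_x(\,\cdot\mid L(\tau^-,N)>0)$,
\begin{equation}\label{T1.2}
\frac{L(\tau^-,[uN])}{b(N)}\Rightarrow\mathrm K(u)\quad\text{uniformly on }[0,\infty).
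\end{equation}
The law of $\mathrm K$ depends on $(\alpha,\beta)$ only: if $u_1=1$ and $e_1=(1,0,\dots,0)$, then
\begin{equation}\label{T1.3}
\e\exp\Big\{-\sum_{i=1}^k\lambda_i\mathrm K(u_i)\Big\}
=\frac1{c_{\alpha,\beta}}\lim_{s\to\infty}\big(\Psi(u,\lambda+se_1)-\Psi(u,\lambda)\big).
\end{equation}
\end{theorem}

Our main results concern the reflected walk, defined by $W_0=0$ and $W_{n+1}=(W_n+X_{n+1})^+$.
Let $T_1<T_2<\dots$ be its return times to zero and let
$$
L_W(n,x):=\sum_{j=1}^nI(W_j=x),\quad x\ge0.
$$
One has $\e L_W(T_M,x)=Mh^+(x)$, which suggests dividing the local time at $x$ by $h^+(x)$. We
therefore set
$$
Z^{(N)}(t,u):=\frac{L_W([tc^{-1}(N)],[uN])}{m(N)\,h^+([uN])},\quad t,u\ge0.
$$
Let $R_t:=Y_t-\inf_{s\le t}Y_s$ be the reflected stable process.

\begin{theorem}\label{T2}
Let $X\in\mathcal D(\alpha,\beta)$.

{\rm(a)} There is a random field $Z$, jointly continuous on $[0,\infty)^2$, such that almost surely
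\begin{equation}\label{occ}
\int_0^tf(R_s)ds=\int_0^\infty f(u)Z(t,u)u^{\gamma_+-1}du
\end{equation}
for all $t\ge0$ and all Borel $f\ge0$. Moreover,
$$
\left(N^{-1}W_{[tc^{-1}(N)]},\,Z^{(N)}(t,u)\right)\Rightarrow(R_t,Z(t,u)),
$$
in the Skorokhod topology for the first coordinate and uniformly on $[0,T]\times[0,\infty)$,
for every $T$, for the second.

{\rm(b)} Fix $t>0$, let $M(N)\sim t\,m(N)$ and put $\sigma(t):=\inf\{s:Z(s,0)>t\}$. Then
\begin{equation}\label{T2.1}
\frac{L_W(T_{M(N)},[uN])}{m(N)\,h^+([uN])}\Rightarrow Z(\sigma(t),u)
\quad\text{uniformly on }[0,\infty)
\end{equation}
and, for every $\varepsilon>0$,
\begin{equation}\label{T2.2}
\frac{L_W(T_{M(N)},[uN])}{b(N)}\Rightarrow\mathrm L_t(u):=u^{\gamma_+-1}Z(\sigma(t),u)
\quad\text{uniformly on }[\varepsilon,\infty).
\end{equation}
The finite dimensional distributions of the limit are given by
\begin{equation}\label{T2.3}
\e\exp\Big\{-\sum_{i=1}^k\lambda_i\mathrm L_t(u_i)\Big\}=e^{-t\Psi(u,\lambda)}.
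\end{equation}
\end{theorem}

\begin{remark}
Since $Z$ is continuous, $\mathrm L_t(u)\sim tu^{\gamma_+-1}$ almost surely as $u\to0$. If $Y$ has
positive jumps, then $\gamma_+<1$ and $\mathrm L_t$ is unbounded, so one cannot take $\varepsilon=0$ in
\eqref{T2.2}. By \eqref{occ}, $Z(\cdot,0)$ is a continuous additive functional of $R$ which is
constant during the excursions from zero. It is therefore a local time of $R$ at zero, see
\cite[Chapter IV]{Bertoin}. Comparing \eqref{T1.3} with \eqref{T2.3} through the exponential formula of
excursion theory, we see that $\mathrm K$ is the occupation density of an excursion of $R$ conditioned to
have positive local time at $1$.\hfill$\diamond$
\end{remark}

The next theorem shows that the class of walks in Theorem \ref{T2} cannot be enlarged. It
uses only the standing assumptions; in particular, $X$ need not have a mean.

\begin{theorem}\label{T3}
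The following statements are equivalent.
\begin{itemize}
\item[(i)] $X\in\mathcal D(\alpha,\beta)$ for some $(\alpha,\beta)\in\mathcal A$.
\item[(ii)] For some integers $M(N)\ge1$ the processes
$$
\frac{L_W(T_{M(N)},[uN])}{\e L_W(T_{M(N)},[uN])}
$$
converge weakly, uniformly on $[0,\infty)$, to a continuous process which is not deterministic.
\item[(iii)] There are an open interval $J\subset(0,\infty)$, integers $M(N)\ge1$ and numbers $b_N(u)>0$
such that the two-dimensional distributions of
$$
\frac{L_W(T_{M(N)},[uN])}{b_N(u)},\quad u\in J,
$$
converge to those of a process which is continuous in probability and has non-degenerate marginals.
\end{itemize}
In {\rm(iii)} the ratios $M(N)/m(N)$ and $b_N(u)/b(N)$ necessarily have finite positive limits. Hence the
limit is a process $\mathrm L_t$ multiplied by a deterministic function.
\end{theorem}

\begin{remark}
Continuity cannot be dropped from (iii). An example from the Cauchy domain of attraction
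is given at the end of Section \ref{sec:T3}.\hfill$\diamond$
\end{remark}

For the simple random walk, \eqref{T2.1} is the theorem of Knight \cite{Knight}, and the limit is a
squared Bessel process of dimension zero. Hong and Yang \cite{HY} treated walks with bounded steps which are
skip-free in one direction. Our starting point is the paper of Denisov and Wachtel \cite{DW}. For
$X\in\mathcal D(\alpha,\beta)$ and fixed $x$ they obtained the marginal $u=1$ of \eqref{T1.2} and a version of
\eqref{T1.1}. Assuming in addition that $h^+$ is regularly varying, they proved convergence of the finite
dimensional distributions in \eqref{T2.2}. They left open both the tightness and the identification of the limit
for $\alpha<2$.

That the assumption on $h^+$ is superfluous follows from later work of Uchiyama \cite[Section 7]{Uch},
who determined the asymptotics of $h^\pm$, of the Green function and of the hitting probability in \eqref{T1.1}.
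We claim no novelty for these asymptotics. A short proof is included because it comes with an estimate that we need.

The closest functional result known to us is due to Afanasyev \cite{Af}. It concerns the killed walk
conditioned to exceed a high level, and requires a finite variance. See also Hong and Sun \cite{HS} for walks
conditioned to stay positive, with a Bessel limit, and Lambert and Simatos \cite{LS} for spectrally positive
compound Poisson processes with drift and infinite variance. Local times of unreflected walks were studied by
Borodin \cite{Bor}, and the convergence of the single coordinate $Z^{(N)}(\cdot,0)$ goes back to Chaumont and Doney \cite{CD}.
Ray--Knight theorems for spectrally one-sided L\'evy processes can be found in \cite{CR,Xu}.
We are not aware of an earlier result like Theorem \ref{T3}.

Our proofs rest on the quantity $r(x,y)$ defined in \eqref{r-def}, which for a reversible chain would be the effective
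resistance. The idea that such a quantity controls increments of local times is classical; see Blumenthal and Getoor
\cite[Section V.3]{BG} and, for reversible walks on graphs, Croydon \cite{Croydon}. The chain $W$ is in general not
reversible, and we estimate $r$ by comparing $W$ with the unreflected walk, see \eqref{compare}. This one inequality
gives tightness up to the boundary. Used in the opposite direction, it shows that a continuous limit forces $h^+$ to
vary regularly, and the Wiener--Hopf factorisation then leads to Theorem \ref{T3}. The finite dimensional distributions
come, as in \cite{DW}, from Kac's formula, which we use in its resolvent form.

Standard facts on regular variation (uniform convergence, Potter's bounds, Karamata's theorems) are taken from
\cite[Chapter 1]{BGT}. The letter $C$ stands for positive constants which may change from line to line.

\section{Asymptotic behaviour of the Green function}
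We first collect identities which hold under the standing assumptions alone. Write $h=h^+$ and, for $x\ge0$ and $y\ge1$,
$$
\xi(y):=L(\tau^-,y),\quad G(x,y):=\e_x\xi(y),\quad g_y:=G(y,y),\quad q_y:=\pr_0(\xi(y)>0).
$$
The field $\{L_W(T_M,y),y\ge1\}$ is a sum of $M$ independent copies of $\xi$ under $\pr_0$. By duality and by
decomposition at the minimum (see \cite[P19.3]{Spitzer}),
\begin{equation}\label{green}
G(0,y)=h(y),\qquad G(x,y)=\sum_{j=1}^{x\wedge y}h^-(x-j)h(y-j),\quad x,y\ge1.
\end{equation}
Given $\xi(y)>0$, the variable $\xi(y)$ is geometric on $\{1,2,\dots\}$ with mean $g_y$. Therefore
\begin{equation}\label{hit}
\pr_x(\xi(y)>0)=\frac{G(x,y)}{g_y},\qquad q_y=\frac{h(y)}{g_y}.
\end{equation}

The chain $W$ is irreducible and recurrent. For distinct $x,y\ge0$ let $p(x,y)$ be the probability that $W$, started
at $x$, hits $y$ before returning to $x$, and put
\begin{equation}\label{r-def}
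r(x,y):=\frac1{h(x)p(x,y)},\qquad r(x,x):=0.
\end{equation}
For the unreflected walk let $\tau_x:=\min\{n\ge1:S_n=x\}$ and $\bar p(d):=\pr_0(\tau_d<\tau_0)$.

\begin{proposition}\label{P:r}
The function $r$ is symmetric and $r(0,x)=1/q_x$ for $x\ge1$. For distinct $x,y\ge1$,
\begin{equation}\label{r-formula}
r(x,y)=\frac{g_x-G(y,x)}{h(x)}+\frac{g_y-G(x,y)}{h(y)}
\end{equation}
and
\begin{equation}\label{compare}
|p(x,y)-\bar p(y-x)|\le\frac1{g_x}.
\end{equation}
\end{proposition}
\begin{proof}
Since $p(0,x)=q_x$ and $p(x,0)=1/g_x$, we have $r(0,x)=r(x,0)=1/q_x$. Put $\varphi(0)=0$ and
$\varphi(z)=G(z,x)/h(x)-G(z,y)/h(y)$ for $z\ge1$. This function is bounded. Conditioning on the first step, and using
$G(0,\cdot)=h$ at the state $0$, we see that
$$
\varphi(W_n)+\sum_{j=0}^{n-1}\left(\frac{I(W_j=x)}{h(x)}-\frac{I(W_j=y)}{h(y)}\right)
$$
is a martingale. Start $W$ at $x$ and stop it on hitting $y$. The mean number of visits to $x$ is $1/p(x,y)$, so
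$r(x,y)=\varphi(x)-\varphi(y)$. This is \eqref{r-formula}, and the symmetry follows.

Now start $W$ and $S$ at $x$ and use the same steps for both. On the event $\{\tau_x<\tau^-\}$ they coincide until they
return to $x$. This event has probability $1-1/g_x$, which gives \eqref{compare}.
\end{proof}

The following consequence of the Wiener--Hopf factorisation will be used in both directions. Let $\phi(t):=\e e^{itX}$.

\begin{proposition}\label{P:WH}
Suppose that $H^\pm$ are regularly varying with some indices $\gamma_\pm\in(0,1]$. If $x\to\infty$ and
$n\sim s\Gamma(1+\gamma_\pm)H^\pm(x)$ with $s>0$, then
\begin{equation}\label{ladder}
\frac{\chi_1^\pm+\dots+\chi_n^\pm}x\Rightarrow s^{1/\gamma_\pm}\Sigma_\pm,
\quad\text{where }\e e^{-\lambda\Sigma_\pm}=e^{-\lambda^{\gamma_\pm}}.
\end{equation}
Furthermore, for every real $t$,
\begin{equation}\label{WH}
\Gamma(1+\gamma_+)\Gamma(1+\gamma_-)H^+(x)H^-(x)\big(1-\phi(t/x)\big)
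\to|t|^{\gamma_++\gamma_-}e^{-\frac{i\pi}2(\gamma_+-\gamma_-)\sgn t}.
\end{equation}
\end{proposition}
\begin{proof}
The ladder heights are proper because $H^\pm$ are unbounded. The Laplace--Stieltjes transform of $H^\pm$ is
$1/(1-\e e^{-\lambda\chi^\pm})$, so Karamata's Tauberian theorem gives
$$
\Gamma(1+\gamma_\pm)H^\pm(x)\big(1-\e e^{-\lambda\chi^\pm/x}\big)\to\lambda^{\gamma_\pm}.
$$
This implies \eqref{ladder}. In terms of characteristic functions (see \cite[XVII.1]{Feller}), \eqref{ladder} reads
$$
\Gamma(1+\gamma_\pm)H^\pm(x)\big(1-\e e^{it\chi^\pm/x}\big)\to(-it)^{\gamma_\pm}.
$$
It remains to use the factorisation $1-\phi(t)=(1-\e e^{it\chi^+})(1-\e e^{-it\chi^-})$, see \cite[XVIII.3]{Feller}.
\end{proof}

From here until the end of Section \ref{sec:T2} we assume that $X\in\mathcal D(\alpha,\beta)$, and we fix
$\eta\in(0,\alpha-1)$. It is classical that $H^\pm$ are then regularly varying with the indices $\gamma_\pm$ of
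the introduction, see \cite{Rogozin,VW}. Also
\begin{equation}\label{cf}
c^{-1}(x)\big(1-\phi(1/x)\big)\to1-i\beta\tan\frac{\pi\alpha}2.
\end{equation}
Comparing the real parts in \eqref{WH} and \eqref{cf}, we find
\begin{equation}\label{product}
\Gamma(1+\gamma_+)\Gamma(1+\gamma_-)H^+(x)H^-(x)\sim\kappa\,c^{-1}(x).
\end{equation}

\begin{proposition}\label{P:green}
There is $\delta_0\in(0,1)$ such that, for all integers $x,d$ with $1\le d\le\delta_0x$,
\begin{equation}\label{local}
\left|\frac{h(x+d)}{h(x)}-1\right|\le C\Big(\frac dx\Big)^\eta,\qquad
r(x,x+d)\le Cm(x)\Big(\frac dx\Big)^\eta.
\end{equation}
Moreover, $h^\pm(x)\sim\gamma_\pm H^\pm(x)/x$ and, for all $u,v>0$,
\begin{equation}\label{green-lim}
G([uN],[vN])\sim a(u,v)b(N).
\end{equation}
\end{proposition}
\begin{proof}
By \eqref{hit}, $G(z,x)\le g_x$ for all $z$. Summing \eqref{green} over $z\le2x$ and using \eqref{product}, we get
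\begin{equation}\label{g-low}
g_x\ge\frac{H^+(x-1)H^-(x)}{2x}\ge\frac{b(x)}C.
\end{equation}

We next bound $\bar p(d)$ from below. The walk is recurrent, so $1/\bar p(d)$ is the mean number of visits to $0$ before
$\tau_d$. With $U_s(x):=\sum_ns^n\pr(S_n=x)$ we have $\e s^{\tau_d}=U_s(d)/U_s(0)$, and hence
$$
\frac1{\bar p(d)}=\lim_{s\uparrow1}\left(U_s(0)-\frac{U_s(d)U_s(-d)}{U_s(0)}\right).
$$
In particular, $\bar p(d)=\bar p(-d)$. Since $U_s(\pm d)\le U_s(0)$, the expression in brackets does not exceed
$$
2U_s(0)-U_s(d)-U_s(-d)=\frac1\pi\int_{-\pi}^\pi\frac{1-\cos(td)}{1-s\phi(t)}\,dt.
$$
We have $|1-s\phi|\ge s|1-\phi|$, because $\operatorname{Re}(1-\phi)\ge0$. By irreducibility, $\phi(t)\ne1$ for $0<|t|\le\pi$.
Thus \eqref{cf} and Karamata's theorem yield, for $d\ge1$,
\begin{equation}\label{p-low}
\frac1{\bar p(d)}\le C\int_0^\pi\min\{1,t^2d^2\}\,c^{-1}(1/t)\,dt\le Cb(d).
\end{equation}

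The sequence $g_x$ is non-decreasing, and $b$ is regularly varying with index $\alpha-1>\eta$. By \eqref{g-low},
\eqref{p-low} and Potter's bounds,
$$
\frac1{g_{x+d}}\le\frac1{g_x}\le C\bar p(d)\Big(\frac dx\Big)^\eta,\quad1\le d\le x.
$$
So, by \eqref{compare}, both $p(x,x+d)$ and $p(x+d,x)$ are equal to $\bar p(d)(1+O((d/x)^\eta))$. Their ratio is
$h(x+d)/h(x)$, by the symmetry of $r$. For small $\delta_0$ this gives the first bound in \eqref{local}, and also
$$
r(x,x+d)\le\frac2{h(x)\bar p(d)}\le Cm(x)\frac{b(d)}{b(x)}\le Cm(x)\Big(\frac dx\Big)^\eta.
$$

For $0<\varepsilon\le\delta_0$ we now have
$$
H^+((1+\varepsilon)x)-H^+(x)=[\varepsilon x]\,h(x)\,(1+O(\varepsilon^\eta)).
$$
The left hand side is asymptotic to $((1+\varepsilon)^{\gamma_+}-1)H^+(x)$. Letting $x\to\infty$ and then
$\varepsilon\to0$, we obtain $h(x)\sim\gamma_+H^+(x)/x$. The claim for $h^-$ follows by applying this to $-S$, since
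the renewal sequences of weak and strict ladder heights differ by a constant factor \cite[XII.1]{Feller}.

Consequently, by \eqref{product},
$$
Nh^+(N)h^-(N)\sim\frac{\kappa}{\Gamma(\gamma_+)\Gamma(\gamma_-)}b(N).
$$
After division by $Nh^+(N)h^-(N)$, the sum in \eqref{green} with $x=[uN]$ and $y=[vN]$ becomes a Riemann sum for the integral
defining $a(u,v)$. By Potter's bounds, the term with $x\wedge y-j=i$ is at most
$Ch^+(N)h^-(N)((i+1)/N)^{\eta-1}$. Dominated convergence gives \eqref{green-lim}.
\end{proof}

In particular, $h$ and $m$ are regularly varying with indices $\gamma_+-1$ and $\gamma_->\eta$, and
\begin{equation}\label{m-asymp}
m(x)\sim\frac{\Gamma(\gamma_+)\Gamma(1+\gamma_-)}\kappa H^-(x),\qquad
r(0,x)=\frac1{q_x}\sim\frac{m(x)}{c_{\alpha,\beta}}.
\end{equation}
It also follows from \eqref{green} that
\begin{equation}\label{green-small}
G(x,[uN])\sim w(x)h(N)u^{\gamma_+-1}\quad\text{if }0\le x=o(N).
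\end{equation}

\begin{proposition}\label{P:laplace}
The matrix $\mathrm{Id}+A\Lambda$ is invertible and, for $0\le x=o(N)$,
$$
\frac{m(N)}{w(x)}\,\e_x\Big[1-\exp\Big\{-\sum_{i=1}^k\lambda_i\frac{\xi([u_iN])}{b(N)}\Big\}\Big]\to\Psi(u,\lambda).
$$
\end{proposition}
\begin{proof}
Put $y_i=[u_iN]$, $\theta_i=e^{\lambda_i/b(N)}-1$ and $f(z)=\e_z\exp\{-\sum_i\lambda_i\xi(y_i)/b(N)\}$. Let
$\psi(z)=\sum_i\lambda_iI(z=y_i)/b(N)$. Taking expectations in the telescoping identity
$$
1-\prod_{n<\tau^-}e^{-\psi(S_n)}=\sum_{n<\tau^-}\big(e^{\psi(S_n)}-1\big)\prod_{n\le j<\tau^-}e^{-\psi(S_j)},
$$
we get, for large $N$,
\begin{equation}\label{FK}
1-f(z)=\sum_{i=1}^kG(z,y_i)\theta_if(y_i),\quad z\ge0.
\end{equation}
Thus the vector $\mathbf f=(f(y_i))$ solves $(\mathrm{Id}+\mathbf G\Theta)\mathbf f=\mathbf 1$, where
$\mathbf G=(G(y_i,y_j))$ and $\Theta=\operatorname{diag}(\theta_i)$.

Each principal submatrix of $\mathbf G$ is the Green matrix of the killed walk observed on a finite set. It has the form
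$(\mathrm{Id}-P)^{-1}$, where $P$ has spectral radius less than one, so its determinant is positive. Expansion in principal
minors gives $\det(\mathrm{Id}+\mathbf G\Theta)\ge1$. By \eqref{green-lim}, $\mathbf G\Theta\to A\Lambda$. Hence
$\det(\mathrm{Id}+A\Lambda)\ge1$ and $\mathbf f\to(\mathrm{Id}+A\Lambda)^{-1}\mathbf 1$. To finish, put $z=x$ in \eqref{FK}
and apply \eqref{green-small}.
\end{proof}

\section{Moments of increments of local times}
Write $\|\cdot\|_k$ for the norm in $L^k(\pr)$ and set
$$
\ell_n(x):=\frac{L_W(n,x)}{h(x)},\qquad D_M(x,y):=\max_{n\le T_M}|\ell_n(x)-\ell_n(y)|,\qquad x,y\ge0.
$$
Note that $\ell_{T_M}(0)=M$ and that $D_M$ satisfies the triangle inequality.

\begin{proposition}\label{P:moments}
For every $k\ge2$ there is $C_k$ such that, for all $M\ge1$ and $x,y\ge0$,
$$
\|D_M(x,y)\|_k\le C_k\left(\sqrt{r(x,y)\big(M+r(0,x)+r(0,y)\big)}+r(x,y)\right).
$$
\end{proposition}
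\begin{proof}
Let $x\ne y$ and $r=r(x,y)$. Let $\nu_1<\nu_2<\dots$ be the positive times at which $W$ is in $\{x,y\}$, let $\mathcal G_j$ be the
$\sigma$-field of events up to time $\nu_j$, and put $I_j=I(W_{\nu_j}=x)$. Consider the martingale differences
$$
\Delta_j:=r\big(I_{j+1}-\e[I_{j+1}\mid\mathcal G_j]\big)I(\nu_j\le T_M).
$$
Clearly $|\Delta_j|\le r$. Since $rp(x,y)=1/h(x)$ and $rp(y,x)=1/h(y)$, on the event $\{\nu_j\le T_M\}$ we have
$$
\Delta_j=r(I_{j+1}-I_j)+\frac{I_j}{h(x)}-\frac{1-I_j}{h(y)},\qquad
\e[\Delta_j^2\mid\mathcal G_j]\le r\left(\frac{I_j}{h(x)}+\frac{1-I_j}{h(y)}\right).
$$
Summation over $j$ gives
$$
D_M(x,y)\le r+\sup_j|\Delta_1+\dots+\Delta_j|,\qquad
\sum_j\e[\Delta_j^2\mid\mathcal G_j]\le r\big(\ell_{T_M}(x)+\ell_{T_M}(y)\big).
$$
Burkholder's inequality \cite[Theorem 2.11]{HH} states that
$$
\e\sup_j|\Delta_1+\dots+\Delta_j|^k\le
C_k\e\Big(\sum_j\e[\Delta_j^2\mid\mathcal G_j]\Big)^{k/2}+C_k\e\sup_j|\Delta_j|^k.
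$$
Therefore
\begin{equation}\label{burk}
\|D_M(x,y)\|_k\le C_k\left(\sqrt{r\big(\|\ell_{T_M}(x)\|_k+\|\ell_{T_M}(y)\|_k\big)}+r\right).
\end{equation}
The number $z=\|\ell_{T_M}(x)\|_k$ is finite, since $\xi(x)$ has a geometric tail. For $x\ge1$, \eqref{burk} with $y=0$ gives
$$
z\le M+C_k\left(\sqrt{r(0,x)(z+M)}+r(0,x)\right),
$$
whence $z\le C_k(M+r(0,x))$. For $x=0$ this bound is trivial. Substituting it into \eqref{burk} finishes the proof.
\end{proof}

We deduce a H\"older estimate which is uniform in time and includes the site $0$.

\begin{proposition}\label{P:holder}
Let $K\ge1$, $0<\theta<\eta/2$ and $M=\lceil Km(N)\rceil$. Then, for every $k\ge2$,
$$
\sup_{N\ge1}\left\|\max_{0\le x<y\le KN}\frac{D_M(x,y)}{m(N)}\Big(\frac N{y-x}\Big)^\theta\right\|_k<\infty,
\qquad
\sup_{N\ge1}\left\|\max_{0\le x\le KN}\frac{\ell_{T_M}(x)}{m(N)}\right\|_k<\infty.
$$
\end{proposition}
\begin{proof}
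We may assume that $1/k<\eta/2-\theta$. We first show that
\begin{equation}\label{incr}
\|D_M(x,y)\|_k\le Cm(N)\Big(\frac{y-x}N\Big)^{\eta/2},\quad0\le x<y\le KN.
\end{equation}
Potter's bounds give $m(x)\le Cm(N)(x/N)^\eta$ for $1\le x\le KN$. By \eqref{m-asymp},
$r(0,x)\le Cm(N)(x/N)^\eta$, so for $x=0$ the bound \eqref{incr} follows from Proposition \ref{P:moments}.
If $y-x\le\delta_0x$, then $r(x,y)\le Cm(N)((y-x)/N)^\eta$ by \eqref{local}, and the same proposition applies.
If $y-x>\delta_0x$, then $y\le C(y-x)$ and we use $D_M(x,y)\le D_M(0,x)+D_M(0,y)$.

Let $D^{(j)}$ be the largest of the numbers $D_M(i2^j,(i+1)2^j)$ with $i\ge0$ and $(i+1)2^j\le KN$. By \eqref{incr},
$$
\|D^{(j)}\|_k\le Cm(N)(2^j/N)^{\eta/2-1/k}.
$$
An interval $[x,y]$ with integer endpoints splits into dyadic intervals, with at most two of each length $2^j\le y-x$. So the
first maximum in the proposition is at most
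$$
\frac2{m(N)}\sum_{j\ge0:\,2^j\le KN}(N/2^j)^\theta D^{(j)},
$$
and the norm of this sum is bounded in $N$. The second claim follows from the first, because
$\ell_{T_M}(x)\le M+D_M(0,x)$.
\end{proof}

Finally, we compare the times $T_M$ with deterministic times. By Skorokhod's invariance principle \cite{Sk},
$S_{[tc^{-1}(N)]}/N\Rightarrow Y_t$ in the Skorokhod topology. Since $W_n=S_n-\min_{j\le n}S_j$, also
\begin{equation}\label{FCLT}
N^{-1}W_{[tc^{-1}(N)]}\Rightarrow R_t.
\end{equation}

\begin{proposition}\label{P:time}
Let $M=\lceil Km(N)\rceil$. Then
\begin{align}
\lim_{K\to\infty}\limsup_{N\to\infty}\pr(T_M\le tc^{-1}(N))&=0\quad\text{for every }t>0,\label{time1}\\
\lim_{t\to\infty}\limsup_{N\to\infty}\pr(T_M>tc^{-1}(N))&=0\quad\text{for every }K>0.\label{time2}
\end{align}
\end{proposition}
\begin{proof}
Put $\underline S_n=-\min_{j\le n}S_j$. The $T_j$ are the weak descending ladder epochs of $S$, so $\underline S_{T_M}$ is a sum of
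$M$ independent copies of $\chi^-$. By \eqref{ladder} and \eqref{m-asymp},
$\underline S_{T_M}/N\Rightarrow CK^{1/\gamma_-}\Sigma_-$. On the other hand,
$\underline S_{[tc^{-1}(N)]}/N\Rightarrow t^{1/\alpha}|\inf_{s\le1}Y_s|$. Both limits are almost surely positive and finite.
It remains to note that $T_M\le n$ implies $\underline S_{T_M}\le\underline S_n$, while $T_M>n$ implies
$\underline S_{T_M}\ge\underline S_n$.
\end{proof}

\section{Proof of Theorem \ref{T1}}
Relation \eqref{T1.1} follows from \eqref{hit}, \eqref{green-lim} and \eqref{green-small}. In terms of the measure
$$
\mathbf Q:=\frac{m(N)}{w(x)}\pr_x
$$
it says that $\mathbf Q(\xi(N)>0)\to c_{\alpha,\beta}$.

Let $u_1=1$ and $F=\exp\{-\sum_i\lambda_i\xi([u_iN])/b(N)\}$. By Proposition \ref{P:laplace},
$$
\mathbf Q\big[F(1-e^{-s\xi(N)/b(N)})\big]\to\Psi(u,\lambda+se_1)-\Psi(u,\lambda).
$$
The left hand side differs from $\mathbf Q[F;\xi(N)>0]$ by at most
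$$
\mathbf Q\big[e^{-s\xi(N)/b(N)};\xi(N)>0\big]=\frac{\mathbf Q(\xi(N)>0)}{1+g_N(e^{s/b(N)}-1)}
\to\frac{c_{\alpha,\beta}}{1+s/c_{\alpha,\beta}}.
$$
Letting $s\to\infty$, we see that $\e_x[F\mid\xi(N)>0]$ converges to the right hand side of \eqref{T1.3}.

To prove tightness we transfer the estimates for $W$ to a single excursion. Let $|\cdot|_*$ be a seminorm on finitely
supported functions on $\{1,2,\dots\}$, and put $\Omega:=\max_{n\le T_M}|L_W(n,\cdot)|_*$. Set $q_0:=1$.
With probability $q_x\pr_x(|\xi|_*>2s)$, a given excursion of $W$ visits $x$ and the local time accumulated from this first
visit to the end of the excursion has seminorm greater than $2s$. If this happens for one of the first $M$ excursions, then
$\Omega>s$. Hence
$$
\pr(\Omega\le s)\le\exp\{-Mq_x\pr_x(|\xi|_*>2s)\}.
$$
By \eqref{m-asymp}, $\inf_{x\ge0}w(x)q_x>0$. Therefore, with $C$ independent of $M$, $s$ and the seminorm,
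\begin{equation}\label{transfer}
\mathbf Q(|\xi|_*>2s)\le C\frac{m(N)}M\pr(\Omega>s)\quad\text{whenever }\pr(\Omega>s)\le\tfrac12.
\end{equation}
We apply this bound three times.

First take $M=\lceil m(N)\rceil$, $|f|_*=\max_{y>KN}|f(y)|$ and $s=1/4$. By \eqref{FCLT} and \eqref{time2}, the variables
$\max_{n\le T_M}W_n/N$ are tight. Thus
\begin{equation}\label{tight1}
\lim_{K\to\infty}\limsup_{N\to\infty}\mathbf Q(\xi(y)>0\text{ for some }y>KN)=0.
\end{equation}

Next keep the same $M$, fix $K>1$ and take
$$
|f|_*=\max\left\{\frac{|f(y)-f(z)|}{b(N)}:\ \frac NK\le y,z\le KN,\ |y-z|\le\delta N\right\}.
$$
We have
\begin{equation}\label{factor}
\frac{L_W(n,y)}{b(N)}=\frac{h(y)}{h(N)}\cdot\frac{\ell_n(y)}{m(N)}.
$$
In the range considered, the first factor equals $(y/N)^{\gamma_+-1}+o(1)$ uniformly. The size and the increments of the second factor are
bounded in Proposition \ref{P:holder}. So, for every $\varepsilon>0$,
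\begin{equation}\label{tight2}
\lim_{\delta\to0}\limsup_{N\to\infty}\mathbf Q(|\xi|_*>2\varepsilon)=0.
\end{equation}

It remains to treat a neighbourhood of zero. Let $N'\le2\delta N$ be a power of two, and take $M=\lceil m(N')\rceil$ and
$|f|_*=\max_{N'/2<y\le N'}|f(y)|/b(N')$. By \eqref{factor} and Proposition \ref{P:holder}, both used with $N'$ in place of $N$,
we have $\e\Omega^k\le C_k$. Choose $k\ge3/\eta$ and
$$
s=\varepsilon\frac{b(N)}{b(N')}\ge\frac\varepsilon C\Big(\frac N{N'}\Big)^\eta.
$$
For small $\delta$, Markov's inequality gives $\pr(\Omega>s)\le C\varepsilon^{-k}(N'/N)^3\le1/2$. Since $\gamma_-\le1$, we also have
$m(N)/m(N')\le C(N/N')^2$. Summing \eqref{transfer} over $N'$, we obtain
\begin{equation}\label{tight3}
\mathbf Q\Big(\max_{1\le y\le\delta N}\xi(y)>2\varepsilon b(N)\Big)\le
C\varepsilon^{-k}\sum_{N'\le2\delta N}\frac{N'}N\le C\varepsilon^{-k}\delta.
\end{equation}

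The conditional law in the theorem is bounded by $C\mathbf Q$, and $L(\tau^-,0)\le2$. By \eqref{tight1}, \eqref{tight2} and
\eqref{tight3}, the processes in \eqref{T1.2} are relatively compact in law, and every limit point is continuous, compactly
supported and equal to zero at the origin. The Laplace transforms computed above determine the limit point. This proves
Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}\label{sec:T2}
Fix $T$ and $K$. Let $\omega_N(\delta)$ be the supremum of $|Z^{(N)}(t,u)-Z^{(N)}(t,v)|$ over $t\le T$ and $u,v\le K+1$ with
$|u-v|\le\delta$. By Proposition \ref{P:holder} and \eqref{time1},
$$
\lim_{\delta\to0}\limsup_{N\to\infty}\pr(\omega_N(\delta)>\varepsilon)=0,\quad\varepsilon>0.
$$
Equicontinuity in time follows from this. Indeed, for $n\le n'$, $x\le KN$ and $\delta<1$,
$$
\sum_{x<y\le x+\delta N}h(y)\big(\ell_{n'}(y)-\ell_n(y)\big)\le n'-n.
$$
By regular variation, for large $N$ the weights $h(y)$ in this sum add up to at least
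$Nh(N)/C_{\delta,K}=c^{-1}(N)/(C_{\delta,K}m(N))$. Considering the smallest of the increments $\ell_{n'}(y)-\ell_n(y)$, we get
$$
0\le Z^{(N)}(t',u)-Z^{(N)}(t,u)\le2\omega_N(\delta)+C_{\delta,K}\Big(t'-t+\frac1{c^{-1}(N)}\Big)
$$
for $t\le t'\le T$ and $u\le K$. Furthermore, $Z^{(N)}(0,\cdot)=0$. By \eqref{FCLT}, the probability that $Z^{(N)}$ vanishes on
$[0,T]\times[K,\infty)$ is close to one when $K$ is large. Hence the pairs in part (a) are relatively compact in law, and in every
limit point $(R,Z)$ the field $Z$ is continuous.

By Skorokhod's representation theorem we may assume that the convergence along a subsequence is almost sure. For continuous $f$
with compact support in $[0,\infty)$,
$$
\frac1{c^{-1}(N)}\sum_{j=1}^{[tc^{-1}(N)]}f(W_j/N)=\sum_{x\ge0}f(x/N)Z^{(N)}(t,x/N)\frac{h(x)}{Nh(N)}.
$$
Since $H^+(uN)/(Nh(N))\to u^{\gamma_+}/\gamma_+$, the measures with mass $h(x)/(Nh(N))$ at $x/N$ converge vaguely on
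$[0,\infty)$ to $u^{\gamma_+-1}du$. Passing to the limit, we obtain \eqref{occ} for these $f$, and hence for all Borel $f\ge0$.
As $Z$ is continuous, it is determined by $R$:
\begin{equation}\label{Z-from-R}
Z(t,u)=\lim_{\varepsilon\to0}\frac{\gamma_+}{(u+\varepsilon)^{\gamma_+}-u^{\gamma_+}}\int_0^tI(u\le R_s\le u+\varepsilon)ds.
\end{equation}
So the limit point is unique, and (a) is proved.

We turn to (b). By (a) and \eqref{time2}, $Z(s,0)\to\infty$ almost surely as $s\to\infty$, so $\sigma(t)$ is finite. The scaling
property of $R$ and \eqref{Z-from-R} show that, for every $z>0$, the processes $\sigma(z^{\gamma_-}\,\cdot)$ and $z^\alpha\sigma(\cdot)$
have the same law. Thus $\pr(\sigma(t-)<\sigma(t))$ does not depend on $t>0$. A monotone process has at most countably many fixed
discontinuities, so this probability is zero. In other words, almost surely $Z(s,0)<t$ for $s<\sigma(t)$ and $Z(s,0)>t$ for
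$s>\sigma(t)$. In the almost sure representation this implies
$$
\frac{T_{M(N)}}{c^{-1}(N)}=\inf\Big\{s:Z^{(N)}(s,0)\ge\frac{M(N)}{m(N)}\Big\}\to\sigma(t).
$$
Substituting this time into $Z^{(N)}$ gives \eqref{T2.1}.

Relation \eqref{T2.2} follows from \eqref{factor}, because $h([uN])/h(N)\to u^{\gamma_+-1}$ locally uniformly on $(0,\infty)$ and the
supports of the fields are tight. Finally, $L_W(T_{M(N)},\cdot)$ is a sum of $M(N)$ independent copies of $\xi$. By
Proposition \ref{P:laplace} with $x=0$,
$$
\e\exp\Big\{-\sum_{i=1}^k\lambda_i\frac{L_W(T_{M(N)},[u_iN])}{b(N)}\Big\}
=\left(1-\frac{\Psi(u,\lambda)+o(1)}{m(N)}\right)^{M(N)}\to e^{-t\Psi(u,\lambda)}.
$$
This is \eqref{T2.3}, and Theorem \ref{T2} is proved.

\section{Proof of Theorem \ref{T3}}\label{sec:T3}
By Theorem \ref{T2}, (i) implies (ii). A continuous process which is not deterministic has non-degenerate marginals on some
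interval, so (ii) implies (iii). To derive (i) from (iii) we need a version for step functions of Kendall's theorem on sequential
regular variation, see \cite[Section 1.9]{BGT}. The proof is the usual category argument.

\begin{proposition}\label{P:kendall}
Let $f(n)$ and $\beta_N$ be positive sequences. If $f([uN])/\beta_N$ has a finite positive limit for every $u$ in an open
interval $J\subset(0,\infty)$, then $f$ is regularly varying.
\end{proposition}
\begin{proof}
Put $F(x)=\log f([x])$ and $F_N(u)=F(uN)-\log\beta_N$, and fix $\varepsilon>0$. The sets
$$
E_n=\{u\in J:|F_N(u)-F_n(u)|\le\varepsilon\text{ for all }N\ge n\}
$$
cover $J$. By Baire's theorem, some $E_n$ is dense in an open interval $J'\subset J$. The functions $F_N$ are right-continuous, so
$J'\subset E_n$. Shrinking $J'$, we may assume that $F_n$ is constant on it. Then $|F(uN)-F(vN)|\le2\varepsilon$ for all $u,v\in J'$
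and $N\ge n$. If $x\to\infty$ and $x'/x\to1$, we can eventually choose $N\ge n$ with $x/N,x'/N\in J'$. As $\varepsilon$ is arbitrary,
$F(x')-F(x)\to0$.

Now fix $u\in J$ and let $N=[x/u]$. For every $z$ with $zu\in J$,
$$
F(zx)-F(x)=F_N(zu)-F_N(u)+o(1)
$$
has a finite limit. By the characterisation theorem \cite[Theorem 1.4.1]{BGT}, convergence for a set of $z$ of positive measure
implies regular variation.
\end{proof}

Assume (iii), write $M=M(N)$ and denote the limiting process by $\mathrm L$. By \eqref{green},
\begin{equation}\label{g-sum}
g_y=\sum_{j=0}^{y-1}h^+(j)h^-(j).
\end{equation}
Up to a constant factor, $h^+h^-$ is the renewal sequence of the intersection of two independent renewal processes. Hence $g$ is
subadditive. It increases to $g_\infty=\sum_n\pr(S_n=0)$, and $g_\infty\in(1,\infty]$ by irreducibility. Also $q_y\to0$, because
$\tau^-$ is finite.

\smallskip
\emph{Step 1: $q$ is regularly varying.}
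The variable $L_W(T_M,y)$ is a sum of a binomial$(M,q_y)$ number of independent geometric variables with mean $g_y$. As
$y\to\infty$, such a geometric variable divided by $g_y$ converges in law to a variable $\zeta>0$ with mean one. It is exponential
if $g_\infty=\infty$, and a multiple of a geometric variable otherwise. Write
$$
\frac{L_W(T_M,[uN])}{b_N(u)}=s_N(u)V_N(u),\qquad V_N(u):=\frac{L_W(T_M,[uN])}{Mh([uN])},
$$
with deterministic $s_N(u)$. The variable $V_N(u)$ has mean one and variance at most $2/(Mq_{[uN]})$.

Fix $u\in J$ and take a subsequence along which $Mq_{[uN]}\to\mu$ and $s_N(u)\to s$, with $\mu,s\in[0,\infty]$. If $\mu=0$, then
$\pr(V_N(u)=0)\to1$. If $\mu=\infty$, then $V_N(u)\to1$ in probability. Neither is compatible with a non-degenerate limit. So
$0<\mu<\infty$, and $V_N(u)$ converges to the compound Poisson law with rate $\mu$ and jumps $\zeta/\mu$. This forces $0<s<\infty$.
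The relations $e^{-\mu}=\pr(\mathrm L(u)=0)$ and $s=\e\mathrm L(u)$ show that $\mu$ and $s$ do not depend on the subsequence. Thus
\begin{equation}\label{mu}
Mq_{[uN]}\to\mu(u)\in(0,\infty),\qquad s_N(u)\to s(u)\in(0,\infty),\qquad u\in J.
\end{equation}
By Proposition \ref{P:kendall}, $q$ is regularly varying. In particular, $\mu(u)$ is a multiple of a power of $u$.

The two-dimensional distributions of $V_N$ converge to those of $V(u):=\mathrm L(u)/s(u)$. The laws of $V(u)$ and $\mathrm L(u)$ both
depend continuously on $u$ and are not concentrated at zero, so $s(u)$ is continuous. Hence $V$ is continuous in probability. The
fourth moments of $V_N(u)$ are bounded in $N$, and those of $V(u)$ are locally bounded in $u$. Consequently,
\begin{equation}\label{L2}
\e(V_N(u)-V_N(v))^2\to\e(V(u)-V(v))^2,\qquad\lim_{v\to u}\e(V(u)-V(v))^2=0.
\end{equation}

\smallskip
\emph{Step 2: $g$ is not slowly varying.}
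For distinct $x,y\ge1$ the Markov property gives
$$
\e_0\xi(x)^2=h(x)(2g_x-1),\qquad\e_0\xi(x)\xi(y)=h(x)G(x,y)+h(y)G(y,x).
$$
Together with \eqref{r-formula}, this yields
$$
\e_0\left(\frac{\xi(x)}{h(x)}-\frac{\xi(y)}{h(y)}\right)^2=2r(x,y)-\frac1{q_xg_x}-\frac1{q_yg_y}.
$$
Take $u<v$ in $J$, $x=[uN]$ and $y=[vN]$. Then the left hand side equals $M\e(V_N(u)-V_N(v))^2$. By \eqref{mu} and \eqref{L2}, the limit
$\varrho(u,v):=\lim r(x,y)/M$ exists and is finite, and
\begin{equation}\label{rho}
\lim_{v\downarrow u}\mu(v)\varrho(u,v)=\frac1{g_\infty}<1.
\end{equation}
On the other hand, $1/p(y,x)$ is the mean number of visits of $W$, started at $y$, to $y$ before it hits $x$. This is at least the mean
number of visits before $W$ enters $[0,x]$, which equals $g_{y-x}$. Using also the subadditivity of $g$, we get
$$
q_yr(x,y)\ge\frac{g_{y-x}}{g_y}\ge\Big\lceil\frac y{y-x}\Big\rceil^{-1}.
$$
It follows that $\varrho(u,v)>0$. If $g$ were slowly varying, the first inequality would give $\mu(v)\varrho(u,v)\ge1$, contrary to
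\eqref{rho}. So $g$ is not slowly varying. In particular, $g_\infty=\infty$, the walk is recurrent, and $\varrho(u,v)\to0$ as
$v\downarrow u$.

\smallskip
\emph{Step 3: $h$ is regularly varying.}
We first check that $\bar p(d+1)\sim\bar p(d)$. Let $G_z(x,y)$ be the mean number of visits of $S$, started at $x$, to $y$ before it
hits $z$, and let $\widehat G_z$ be the same quantity for the walk with steps $-X$. By recurrence, $G_d(0,0)=1/\bar p(d)$ and
$\bar p(d)\to0$. For distinct $d,d'\ge1$ we have $G_{d'}(0,0)\le G_d(0,0)+G_{d'}(d,0)$ and, by time reversal,
$$
G_{d'}(d,0)=\widehat G_{d'}(0,d)\le\widehat G_{d'}(d,d)=G_{d'}(d,d)=\frac1{\bar p(d'-d)}.
$$
Thus $1/\bar p(d+1)-1/\bar p(d)$ is bounded, which proves the claim.

Dividing \eqref{compare} by $p(x,x')$, we obtain
\begin{equation}\label{compare2}
|\bar p(x'-x)h(x)r(x,x')-1|\le q_xr(x,x').
\end{equation}
Fix $u,v\in J$ and a small $\varepsilon>0$. Apply \eqref{compare2} to the pairs $([uN],[(u+\varepsilon)N])$ and
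$([vN],[(v+\varepsilon)N])$. The two gaps differ by at most one, so the ratio of the two values of $\bar p$ tends to one. Put
$$
\delta=\max\{\mu(u)\varrho(u,u+\varepsilon),\ \mu(v)\varrho(v,v+\varepsilon)\}.
$$
By Step 2, $\delta\to0$ as $\varepsilon\to0$. Once $\delta<1$, all limit points of $h([vN])/h([uN])$ lie between the positive numbers
$$
\frac{1-\delta}{1+\delta}\cdot\frac{\varrho(u,u+\varepsilon)}{\varrho(v,v+\varepsilon)}
\quad\text{and}\quad
\frac{1+\delta}{1-\delta}\cdot\frac{\varrho(u,u+\varepsilon)}{\varrho(v,v+\varepsilon)}.
$$
The ratio of these bounds tends to one as $\varepsilon\to0$. Therefore $h([vN])/h([uN])$ has a finite positive limit for every
$v\in J$. By Proposition \ref{P:kendall}, $h$ is regularly varying.

\smallskip
\emph{Step 4: the domain of attraction.}
Define $\gamma_+$ and $\alpha$ by saying that $h$ and $g=h/q$ have indices $\gamma_+-1$ and $\alpha-1$. Then $\gamma_+\le1$, because
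$h\le1$. Also $\alpha>1$, because $g$ is non-decreasing and not slowly varying. Hence $\gamma_-:=\alpha-\gamma_+\ge\alpha-1>0$. By
\eqref{g-sum} and the uniform convergence theorem,
$$
H^-(2x)-H^-(x)=\sum_{x<j\le2x}\frac{g_{j+1}-g_j}{h(j)}
\sim\frac{g_{[x]}}{h([x])}\int_1^2z^{1-\gamma_+}d(z^{\alpha-1}).
$$
The right hand side is regularly varying with the positive index $\gamma_-$. Summing over dyadic blocks, we see that $H^-$ is regularly
varying with the same index. A renewal function is subadditive, so $\gamma_-\le1$. Therefore
$$
\gamma_+,\gamma_-\in[\alpha-1,1],\qquad1<\alpha\le2,\qquad|\gamma_+-\gamma_-|\le2-\alpha.
$$
Since $\gamma_+>0$, Karamata's theorem shows that $H^+$ is regularly varying with index $\gamma_+$.

The bound on $|\gamma_+-\gamma_-|$ allows us to write $\tan\frac{\pi(\gamma_+-\gamma_-)}2=\beta\tan\frac{\pi\alpha}2$ with
$(\alpha,\beta)\in\mathcal A$. By Proposition \ref{P:WH}, there is a function $B$, regularly varying with index $\alpha$, such that
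$$
B(x)\big(1-\phi(t/x)\big)\to|t|^\alpha\Big(1-i\beta\sgn(t)\tan\frac{\pi\alpha}2\Big).
$$
If $c$ is an asymptotic inverse of $B$, then $\phi(t/c(n))^n$ converges to \eqref{std}. Since $\alpha>1$, we have $\e|X|<\infty$ and
$c(n)=o(n)$, so $\e X=0$ by the law of large numbers. This proves (i). The last assertion of Theorem \ref{T3} now follows from
\eqref{mu}, \eqref{m-asymp} and Theorem \ref{T2}.

\begin{remark}
Here is the example announced in the introduction. Let $X\le1$, $\e X=0$ and $\pr(X<-x)\sim1/(x\log^2x)$. Then (i) fails. We have
$h\equiv1$ and
$$
\pr(\chi^->x)=\sum_{y\ge0}\pr(X<-x-y)\sim\frac1{\log x},
$$
so $H^-(x)\sim\log x$. By \eqref{green}, $G([uN],[vN])/\log N\to I(u\le v)$. Take $M(N)\sim\log N$. With $\log N$ in place of $b(N)$,
the system \eqref{FK} becomes triangular in the limit, and solving it gives
$$
\e\exp\Big\{-\sum_{i=1}^k\lambda_i\frac{L_W(T_{M(N)},[u_iN])}{\log N}\Big\}
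\to\exp\Big\{\prod_{i=1}^k\frac1{1+\lambda_i}-1\Big\}.
$$
So the finite dimensional distributions have a non-degenerate limit. Given a Poisson variable $\nu$ with mean one, its values at
distinct points are independent, each being a sum of $\nu$ standard exponential variables. This process is nowhere continuous in
probability.\hfill$\diamond$
\end{remark}

\end{document}
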